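# An exact Fluctuation-Response Relation for the quadratic response in systems with many fast variables

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a Fluctuation-Response Relation for the quadratic response of slow variables to perturbations of fast ones. The system is a bistable equation, in any dimension and not necessarily of gradient type, forced by the average of $N$ independent deterministic chaotic units. A double well forced by Lorenz-63 units is an example. An arbitrarily small perturbation of one unit changes the forcing by only $O(1/N)$. Nevertheless it suppresses a fraction $g$ of the transitions between the wells, and $g$ stays away from $0$ and $1$ as $N\to\infty$. This fraction is the Gini coefficient of the density that the fast variables have at a transition. The quadratic response is an explicit function of $g$ and of the slow autocorrelation. The relation also gives the exact error of the best possible model of the slow dynamics, whose skill does not decay to zero.

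## 1. Introduction

A Fluctuation-Response Relation (FRR) predicts the effect of a perturbation from observations of the unperturbed system. Its use in climate dynamics goes back to Leith (1975). For the mean response, general formulas hold far from equilibrium (Falcioni et al., 1990; Ruelle, 1998).

The mean response can miss the influence of fast variables on slow ones entirely. Lacorata and Vulpiani (2007), hereafter LV, showed this numerically for the Lorenz-96 model and for a double well forced by the Lorenz-63 system. After a perturbation of a fast variable, the mean displacement of the slow variable $x$ vanishes. However, the quadratic response

$$R^{(q)}(t)=\Big[\overline{|x'(t)-x(t)|^2}\Big]^{1/2} \tag{1.1}$$

grows to a value of order one. Here $x'$ is the perturbed trajectory; see also Hohenberg and Shraiman (1989) and Paladin et al. (1995). LV concluded that, after a certain time, even an optimal Langevin model predicts only statistics. They gave no relation between (1.1) and unperturbed fluctuations.

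Later work has mostly concerned the law of a single trajectory. It includes Langevin limits of deterministic systems (Kelly and Melbourne, 2017), their large deviations (Kifer, 2009; Bouchet et al., 2016), and transitions under chaotic forcing (Deser et al., 2025; Römer and Ashwin, 2025). Wormell and Gottwald (2019) studied the mean response of large ensembles of chaotic units. These results do not determine (1.1), which depends on the joint law of two trajectories.

The closest results on that joint law concern static problems. Within the theory of noise sensitivity (Benjamini et al., 1999), Keller and Klein (2019) determined, up to constant factors, the maximal influence of one coordinate on a rare linear threshold event. Expressions of the type (2.5) below are known as tail dependence coefficients in extreme value theory (Hüsler and Reiss, 1989; Engelke and Kabluchko, 2015).

In this paper we compute (1.1) on the time scale of the transitions. We take a bistable slow equation and force it, as in the Lorenz-96 model, by a sum over many fast variables. If $\pm a$ are the stable states and $C(t)$ is the slow autocorrelation, the result is

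$$R^{(q)}(t)^2=4|a|^2\,\frac{g}{1+g}\,\big[1-C(t)^{1+g}\big]+o(1). \tag{1.2}$$

The number $g$ is also a statistic of the unperturbed system. To our knowledge, this is the first exact FRR for the quadratic response of a metastable deterministic system.

Section 2 introduces the system and its most likely transitions. Section 3 contains the main theorem, its consequences for modeling, and the application to Lorenz-63 forcing. Section 4 discusses the scope of the results. The longer proofs are in the Appendices.

## 2. Theoretical background on rare transitions

Let $\Phi^t$ be the flow of a smooth vector field on a compact invariant set $Y$ in Euclidean space. Let $\mu$ be an invariant probability with support $Y$. Let $\phi:Y\to\mathbb R^d$ be Lipschitz, and put $M=\max|\phi|$. We study

$$\frac{dx}{dt}=f(x)+u_N(t),\qquad u_N(t)=\frac1N\sum_{j=1}^N\phi(\Phi^ty_j). \tag{2.1}$$

The initial states $y_j$ of the fast units are drawn independently from $\mu$. The evolution is deterministic.

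**(H1)** The field $f$ is $C^2$ and odd. A compact symmetric set, with the equilibria in its interior, is forward invariant for $\dot x=f(x)+u(t)$ whenever $|u|\le M+1$. We work in this set. There, every unforced orbit tends to one of three hyperbolic equilibria: the sinks $\pm a$ or the saddle $0$. The saddle has one unstable eigenvalue $\lambda$, and its two unstable branches end at $\pm a$.

**(H2)** The fast flow is mixing of all orders. For some $\kappa>0$ and all Lipschitz $v,w$,
$$|\mathrm{Cov}_\mu(v,w\circ\Phi^t)|\le Ct^{-\kappa}\|v\|_{\rm Lip}\|w\|_{\rm Lip}.$$
A continuous involution of $Y$ preserves $\mu$, commutes with the flow, and changes the sign of $\phi$. We call it the mirror symmetry.

Let $\ell$ and $e$ be left and right eigenvectors for $\lambda$. We choose them so that $\ell\cdot e=1$ and $e$ points along the branch that ends at $+a$. A *kernel* is a continuous function $h:\mathbb R\to\mathbb R^d$ that decays exponentially as $|t|\to\infty$ and satisfies $h/|h|\to\ell/|\ell|$ as $t\to+\infty$.

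**(H3)** For every kernel $h$, the filtered signal $Z_h(y)=\int h(t)\cdot\phi(\Phi^ty)\,dt$ has no atoms under $\mu$.

For a probability $\nu$ on $Y$, write
$$\nu^t=\Phi^t_*\nu,\qquad u_\nu(t)=\int\phi\,d\nu^t,\qquad H(\nu)=\int\ln\frac{d\nu}{d\mu}\,d\nu ,$$
with $H=\infty$ if $\nu$ has no density. Thus $u_N=u_{\nu_N}$, where $\nu_N=N^{-1}\sum_j\delta_{y_j}$. Distances between measures are Kantorovich distances.

Fix small ellipsoids $U_+$ and $U_-=-U_+$ around $\pm a$, in which solutions with the same forcing approach each other exponentially. Fix $\eta>0$ so that both are forward invariant whenever $|u|\le2\eta$. If $|u|\le2\eta$ in the remote past, exactly one solution lies in $U_-$ in the remote past. We call it $\gamma_u$, and we write $\gamma_\nu$ for $\gamma_{u_\nu}$.

If $H(\nu)<\infty$, mixing gives $\nu^t\to\mu$ and $u_\nu(t)\to0$ as $|t|\to\infty$. Then $\gamma_\nu$ converges to an equilibrium. Indeed, if its limit set meets the basin of a sink, it converges to that sink. Otherwise the limit set contains $0$ and no other point of the unstable manifold, so it equals $\{0\}$ by the Butler–McGehee lemma. Define the barrier

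$$S=\inf\{H(\nu):\ \gamma_\nu(+\infty)\ne-a\}. \tag{2.2}$$

**(H4)** Transitions are possible: $S<\infty$.

Let $\mathcal M$ be the set of minimizers in (2.2), and $\bar{\mathcal M}$ its mirror image. Every element of $\mathcal M$ has a time shift in $\mathcal M_0=\{\nu\in\mathcal M:|u_\nu(0)|\ge\eta\}$.

**Proposition 1.** *We have $S>0$, the set $\mathcal M_0$ is nonempty and compact, and $\mathcal M\cap\bar{\mathcal M}=\emptyset$. For $\nu\in\mathcal M$, the path $\gamma_\nu$ ends at the saddle, and*
$$L_\nu:=\frac{d\nu}{d\mu}=\frac{e^{Z_h}}{\int e^{Z_h}d\mu}, \tag{2.3}$$
*where $h$ is a kernel solving $\dot h=-Df(\gamma_\nu)^{\sf T}h$. The map $\nu\mapsto L_\nu$ is continuous from $\mathcal M_0$ to $C(Y)$.*

The proof is in Appendix A. The path $\gamma_\nu$ plays the role of the optimal path of Freidlin and Wentzell (1984). Formula (2.3) is an instance of Gibbs conditioning (Csiszár, 1984), and $h$ is the analogue of the logarithmic susceptibility of Smelyanskiy et al. (1997).

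For $\mathbf y\in Y^m$, put $L(\mathbf y)=\prod_{j\le m}L_\nu(y_j)$. The Gini coefficient of this density is

$$G_m(\nu)=\frac12\iint|L(\mathbf y)-L(\mathbf y')|\,d\mu^{\otimes m}d\mu^{\otimes m}. \tag{2.4}$$

By (H3), the rank $r_\nu(\mathbf y)=\mu^{\otimes m}\{L>L(\mathbf y)\}$ is uniform on $[0,1]$ under $\mu^{\otimes m}$. It is also jointly continuous on $\mathcal M_0\times Y^m$. Since ties have measure zero,

$$1-G_m(\nu)=\iint\min\{L(\mathbf y),L(\mathbf y')\}\,d\mu^{\otimes m}d\mu^{\otimes m}=2\int r_\nu\,d\nu^{\otimes m}. \tag{2.5}$$

## 3. Response of the slow variables to fast perturbations

### 3.1 The general relation

Fix $m\ge1$. At time $0$, replace $y_1,\dots,y_m$ by $y_1',\dots,y_m'$ and leave the other units unchanged. These $2m$ states are independent of the other units. They may have any joint density $\varrho$ with respect to $\mu^{\otimes2m}$, fixed as $N\to\infty$. For example, $y_j'$ may be drawn from $\mu$ conditioned on a ball of arbitrarily small radius around $y_j$.

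Both slow trajectories start at $-a$. Let $R_N^{(q)}$ be given by (1.1), and let $C_N(t)=\langle x(t)\cdot x(0)\rangle/|a|^2$ be the autocorrelation of the unperturbed system.

**Theorem.** *Assume (H1)–(H4). There are rates $k_N$ and probability measures $\pi_N$ on $\mathcal M_0$, both defined by the unperturbed system alone, such that the following holds with*
$$g_N=\int G_m(\nu)\,\pi_N(d\nu). \tag{3.1}$$

*(i) $N^{-1}\ln k_N\to-S$.*

*(ii) Along any subsequence on which $g_N\to g$, the finite-dimensional distributions of $\big(x(s/k_N),x'(s/k_N)\big)$ converge to those of a Markov chain on $\{\pm a\}^2$. When its two components agree, they jump together at rate $1-g$, and each jumps alone at rate $g$. When they disagree, each jumps alone at rate $1$.*

*(iii) For every $K$, uniformly for $0\le t\le K/k_N$, we have $C_N(t)=e^{-2k_Nt}+o(1)$ and*
$$R^{(q)}_N(t)^2=4|a|^2\frac{g_N}{1+g_N}\Big[1-C_N(t)^{1+g_N}\Big]+o(1). \tag{3.2}$$

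At the onset of a transition from $-a$ to $+a$, the empirical distribution of the fast units is close to an element of $\mathcal M_0$. The measure $\pi_N$ is the law of that element. If the minimizer in (2.2) is unique up to time shifts, then $g_N=G_m(\nu)$ does not depend on $N$. The size of the perturbation does not appear in (3.2).

Parts (i) and (ii) are proved in Appendices B and C. Part (iii) follows from the chain. Each component flips at rate $1$, which gives $C_N$. The probability $P(s)$ that the components disagree solves $\dot P=2g(1-P)-2P$ with $P(0)=0$. Hence
$$P(s)=\frac g{1+g}\big(1-e^{-2(1+g)s}\big),$$
and multiplication by $|2a|^2$ gives (3.2).

The mechanism is as follows. Near an optimal fluctuation, the outcome is decided by the sign of one smooth function of the forcing. The perturbation changes this function by about $N^{-1}\ln[L(\mathbf y')/L(\mathbf y)]$, so a transition survives whenever the likelihood ratio increases. By symmetry between the two runs, exactly half of the shared transitions are of this kind, to leading order. This gives the last expression in (2.5).

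### 3.2 Consequences for modeling

The transition rate alone constrains $g_N$, since $S=\lim N^{-1}\ln(1/k_N)$.

**Proposition 2.** *For $\nu\in\mathcal M$, the coefficient $G_m(\nu)$ lies in a compact subset of $(0,1)$ that does not depend on $\nu$. Moreover,*
$$G_m\le\sqrt{2mS/3},\qquad 2e^{-1-mS}\le1-G_m\le\Big(\int\sqrt{L_\nu}\,d\mu\Big)^{2m}. \tag{3.3}$$
*If $\epsilon=\max|\ln L_\nu|\le1$, then, with a universal constant $C$,*
$$\Big|G_m-\operatorname{erf}\sqrt{mS/2}\Big|\le C\epsilon\big(1+(mS)^{-1/2}\big). \tag{3.4}$$

*Proof.* The density $L_\nu$ is positive and nonconstant, so $0<G_m<1$. Also $G_m$ is continuous on the compact set $\mathcal M_0$ and is invariant under time shifts.

Next we use the entropy inequality $\int v\,d\nu^{\otimes m}\le mS+\ln\int e^vd\mu^{\otimes m}$. For $v=s(\frac12-r_\nu)$ it gives $sG_m/2\le mS+s^2/24$. For $v=-sr_\nu$ it gives $-s(1-G_m)/2\le mS-\ln s$. Optimizing over $s>0$ gives the first two bounds. The third follows from $\min(L,L')\le\sqrt{LL'}$.

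Finally, (2.5) says that $1-G_m=2P(D>0)$. Here $D$ is a sum of $m$ independent copies of $\ln L_\nu(y')-\ln L_\nu(y)$, with $y\sim\nu$ and $y'\sim\mu$. Taylor expansion shows that each term has mean $-2S(1+O(\epsilon))$ and variance $4S(1+O(\epsilon))$. Each is bounded by $2\epsilon$. The Berry–Esseen theorem gives (3.4). ∎

The error function in (3.4) is the Gaussian case of Hüsler and Reiss (1989).

Now partition $Y$ into finitely many cells, as small as desired. Suppose that a model knows the equations, $x(0)$, the exact initial states of $N-m$ units, and the initial cells of the other $m$ units. It may add noise of its own, as a Langevin model does.

**Corollary.** *Among all forecasts $\hat x(t)$ based on these data, uniformly for $t\le K/k_N$,*
$$\max_{\hat x}\Big(1-\frac{\langle|x(t)-\hat x(t)|^2\rangle}{|a|^2}\Big)=\frac{1-g_N}{1+g_N}+\frac{2g_N}{1+g_N}\,C_N(t)^{1+g_N}+o(1). \tag{3.5}$$

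*Proof.* Draw each $y_j'$, $j\le m$, from $\mu$ conditioned on the cell of $y_j$. Given the data, $x$ and $x'$ are then independent and identically distributed. The best forecast is the conditional mean, and its mean square error is $\frac12R_N^{(q)}(t)^2$. Apply (3.2). ∎

The forecast $C_N(t)x(0)$, which uses the slow state alone, has skill $C_N(t)^2+o(1)$. This is the value of (3.5) at $g=1$.

### 3.3 The double well with Lorenz-63 forcing

Take $d=1$, $f(x)=a^2x-x^3$ and $\phi=c\,q_1$. Here $(q_1,q_2,q_3)$ solves the Lorenz-63 equations with the classical parameters, run at any fixed speed, and $\mu$ is the physical measure. For $N=1$ this is the double-well model of LV.

**Proposition 3.** *Hypotheses (H1)–(H3) hold for every $c>0$, and (H4) holds for all sufficiently large $c$.*

*Proof.* Hypothesis (H1) is elementary. The Lorenz attractor has a unique physical measure (Tucker, 2002), which is therefore invariant under $(q_1,q_2,q_3)\mapsto(-q_1,-q_2,q_3)$. The flow is Bernoulli, hence mixing of all orders (Ratner, 1978; Luzzatto et al., 2005). Correlations of Hölder observables decay exponentially (Araújo and Melbourne, 2016). This gives (H2).

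In particular, the spectral density of $q_1$ is analytic and not identically zero, so it is positive off a discrete set. Computing a variance in Fourier space, we obtain for every finite signed measure $\sigma$ on $\mathbb R$:
$$\int q_1\circ\Phi^t\,\sigma(dt)\ \text{ is }\mu\text{-a.e. constant}\quad\Longrightarrow\quad\sigma=0. \tag{3.6}$$

Orbits on the attractor extend analytically, with a uniform bound, to a complex strip of fixed width. Hence $s\mapsto Z_h(\Phi^sy)$ is analytic. Suppose that $\mu(Z_h=z)>0$. By the ergodic theorem, almost every orbit spends a set of times of positive measure in $\{Z_h=z\}$. By analyticity it stays there. This contradicts (3.6) and proves (H3).

Consider the functions $t\mapsto\int v\,(q_1\circ\Phi^t)\,d\mu$, with $v$ bounded and of zero mean. By (3.6) and the Hahn–Banach theorem, they are dense in $C_0(\mathbb R)$. The forcings $u\in C_0(\mathbb R)$ with $\gamma_u(+\infty)=a$ form a nonempty open set, so one of them has this form. For $c\ge\|v\|_\infty$, it equals $u_\nu$ with $\nu=(1+v/c)\mu$. Hence $S\le\|v\|_2^2/c^2$. ∎

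## 4. Discussion and concluding remarks

Relation (3.2) turns the numerical observation of LV into a formula. It gives the growth law of the quadratic response, its relaxation rate $2(1+g)k_N$, and its saturation level $2|a|\sqrt{g/(1+g)}$. All three are expressed through unperturbed quantities.

Their conclusion on modeling also becomes quantitative. A slight uncertainty in one unit, out of arbitrarily many, spoils a fixed fraction of the predicted transitions, and no model avoids this. On the other hand, the optimal skill levels off at $(1-g)/(1+g)>0$. Individual trajectories therefore remain partly predictable after many transitions. Purely statistical prediction is recovered as the number $m$ of uncertain units grows, exponentially fast by (3.3).

The result has limits. It is asymptotic in $N$, with no error rate. The system is symmetric, and the perturbed states lie on the fast attractor. The slow variable does not act back on the fast ones, so the Lorenz-96 model is not covered. We have not determined the threshold for $c$ in Proposition 3.

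## Appendix A: Optimal fluctuations

We say that a sequence of measures $\xi_N$ has *budget $b$* on sets of times $\mathcal T_N$ if the following holds. Whenever, along a subsequence, times $t^1_N,\dots,t^k_N\in\mathcal T_N$ have diverging mutual distances and $\xi_N^{t_N^i}\to\nu_i$, we have $\sum_iH(\nu_i)\le b$.

**Lemma A1.** *(a) If $\limsup H(\xi_N)\le b$, then $\xi_N$ has budget $b$ on $\mathbb R$.*

*(b) Let $\mathcal T_N$ be covered by $e^{o(N)}$ unit intervals, and let $\limsup N^{-1}\ln P(E_N)\ge-b$. Then, along a subsequence, there are configurations in $E_N$ whose empirical measures have budget $b$ on $\mathcal T_N$.*

*Proof.* By the Donsker–Varadhan formula, $H(\nu)=\sup_v\int v\,d\nu$ over a countable family of continuous $v$ with $\int e^vd\mu=1$. Take $v_1,\dots,v_k$ in this family, and $\epsilon>0$. By mixing of order $k$,
$$\int\exp\Big(\sum_iv_i\circ\Phi^{t_i}\Big)d\mu\le e^\epsilon$$
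when the $t_i$ are far enough apart. The entropy inequality then gives $\sum_i\int v_i\,d\xi_N^{t_i}\le H(\xi_N)+\epsilon$. This proves (a).

For (b), Markov's inequality gives
$$P\Big(\sum_i\int v_i\,d\nu_N^{t_i}>b+3\epsilon\Big)\le e^{-N(b+2\epsilon)}.$$
There are $e^{o(N)}$ tuples of integer times within distance $1$ of $\mathcal T_N$. So, along a subsequence, these exceptional events do not cover $E_N$. This remains true for finitely many choices of $(k,v_i,\epsilon)$ at once, and a diagonal argument handles all choices. For non-integer times, let the fractional parts converge and use $H(\nu^t)=H(\nu)$. ∎

**Lemma A2.** *Let $\xi_N$ have finite budget $b$ on intervals $\mathcal T_N$. Put $B_N=\{t\in\mathcal T_N:|u_{\xi_N}(t)|>\eta\}$. Along a subsequence, the following holds.*

*(a) The set $B_N$ lies within a bounded distance of a fixed finite number of times $t_N^i\in B_N$. Their mutual distances diverge, and $\xi_N^{t^i_N}\to\nu_i$.*

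*(b) Suppose that a solution forced by $u_{\xi_N}$ is in $U_-$ at one time and outside $U_-$ at a later time. Suppose that both times are in $\mathcal T_N$, at diverging distance from $B_N$. Then $b\ge S$. If $b=S$, there are $\nu\in\mathcal M$ and times $t_N$ such that*
$$\sup_{s\in\mathcal T_N}\operatorname{dist}(\xi_N^s,\nu^{s-t_N})\to0. \tag{A.1}$$

*Proof.* Pinsker's inequality gives $|u_\nu|\le M\sqrt{2H(\nu)}$. So every limit of $\xi_N^{t_N}$ with $t_N\in B_N$ has entropy at least $\eta^2/2M^2$. The budget bounds the number of such sequences with diverging mutual distances. A family of maximal size gives (a).

For (b), take in order those $t_N^i$ that lie between the two given times. The solution stays in $U_-$ until a bounded time before the first of them. Recentered there, it converges locally uniformly to $\gamma_{\nu_i}$, by the uniqueness of that path. If $\gamma_{\nu_i}(+\infty)=-a$, the solution is back in $U_-$ after a bounded time, and we pass to the next index. This cannot happen for every index. So $H(\nu_i)\ge S$ for some $i$, and $b\ge S$.

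If $b=S$, then $\nu=\nu_i$ belongs to $\mathcal M$ and uses the whole budget. Put $t_N=t_N^i$. If $|s_N-t_N|\to\infty$, then $\xi_N^{s_N}\to\mu$ by the budget, and $\nu^{s_N-t_N}\to\mu$ by mixing. If $s_N-t_N$ is bounded, use continuity of the flow. This proves (A.1). ∎

The next lemma constructs a splitting function of Melnikov type (compare Palmer, 1984).

**Lemma A3.** *Let $H(\nu)<\infty$ and $\gamma_\nu(+\infty)=0$. On a neighborhood of $u_\nu$ in $L^\infty(\mathbb R;\mathbb R^d)$ there is a $C^1$ function $\Psi$, with $\Psi(u_\nu)=0$, that has the following properties.*

*(a) $D\Psi(u)w=\int h_u\cdot w\,dt$, where $h_u$ depends continuously on $u$ in $L^1$. If $\Psi(u)=0$ and $u(t)\to0$ as $|t|\to\infty$, then $h_u$ is a kernel solving the adjoint equation along $\gamma_u$.*

*(b) If $\pm\Psi(u)>0$, then $\gamma_u(t)\in U_\pm$ for all $t\ge C+C\big|\ln|\Psi(u)|\big|$.*

*Proof.* Write $x=(\ell\cdot x)e+x^s$, with an adapted norm on the stable component $x^s$. Choose $\rho$ so small that two properties hold.

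First, consider the difference $\Delta$ of two solutions with the same forcing, in the box $|\ell\cdot x|,|x^s|\le3\rho$. It cannot leave the cone $|\Delta^s|\le|\ell\cdot\Delta|$, and in this cone $|\ell\cdot\Delta|$ grows at rate at least $\lambda/2$.

Second, the compact sets $K_\pm=\{\rho/2\le\pm\ell\cdot x\le2\rho,\ |x^s|\le2\rho\}$ lie in the basins of $\pm a$. This holds because they lie on opposite sides of the local stable manifold.

Choose $t_*$ so that $\gamma_\nu$ and $u_\nu$ are sufficiently small on $[t_*,\infty)$. We apply the implicit function theorem twice, in spaces of bounded functions. On $(-\infty,t_*]$ the linearized equation is exponentially stable, so $\gamma_u$ is $C^1$ in $u$. On $[t_*,\infty)$ it is a small perturbation of the linearization at the saddle. There we obtain a unique solution $z_u$, uniformly close to $\gamma_\nu$ and $C^1$ in $u$, with $z_u^s(t_*)=\gamma_u^s(t_*)$. Define $\Psi$ by
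$$\gamma_u(t_*)-z_u(t_*)=\Psi(u)\,e .$$

Let $h_u$ be the exponentially decaying solution of the adjoint equation along $z_u$, normalized by $h_u(t_*)\cdot e=1$. Continue it backward along $\gamma_u$, where it also decays exponentially. A variation $w$ of the forcing gives $\frac d{dt}(h_u\cdot\delta x)=h_u\cdot w$ on both half-lines. Integration yields the formula for $D\Psi$. Continuity of $D\Psi$ in operator norm is continuity of $h_u$ in $L^1$. If $\Psi(u)=0$ and $u\to0$, then $\gamma_u=z_u\to0$, so the direction of $h_u$ tends to that of $\ell$. This proves (a).

The difference $\gamma_u-z_u$ starts in the cone. Its unstable component therefore reaches $\pm\rho$ within a time $(2/\lambda)\ln(\rho/|\Psi|)$. At that moment $\gamma_u\in K_\pm$. Since the forcing is small, $\gamma_u$ enters $U_\pm$ within a bounded time and stays there. ∎

**Proof of Proposition 1.** Pinsker's inequality and the invariance of $U_-$ give $S>0$. Lemmas A1(a) and A2(b), applied to a minimizing sequence, show that $\mathcal M$ is nonempty. For a sequence in $\mathcal M_0$, the times $t_N$ in (A.1) must be bounded. Hence $\mathcal M_0$ is compact, and convergence in $\mathcal M_0$ implies uniform convergence of the forcings.

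Let $\nu\in\mathcal M$. If $\gamma_\nu$ ended at $+a$, so would the path for $(1-\alpha)\nu+\alpha\mu$ with small $\alpha>0$. That measure has entropy less than $S$. So $\gamma_\nu$ ends at $0$, and Lemma A3 applies.

Put $Z=Z_{h_{u_\nu}}$ and $z=\int Z\,d\nu$. Suppose that $H(\nu')<\infty$ and $\int Z\,d\nu'>z$. For small $\alpha>0$, the forcing of $(1-\alpha)\nu+\alpha\nu'$ has $\Psi>0$, so this measure has entropy at least $S$. Convexity gives $H(\nu')\ge S$. The choice $\nu'=\mu$ then shows that $z\ge\int Z\,d\mu$, and (H3) gives $z<\max Z$.

Hence there is $\beta\ge0$ such that $Z$ has mean $z$ under $\nu_\beta\propto e^{\beta Z}\mu$. For $\beta'>\beta$ we have $H(\nu_{\beta'})\ge S$, so $H(\nu_\beta)\ge S$ by continuity. On the other hand,
$$S=H(\nu)=H(\nu_\beta)+\int\ln\frac{d\nu}{d\nu_\beta}\,d\nu .$$
The last term is nonnegative, so it vanishes. Thus $\nu=\nu_\beta$ and $\beta>0$. From now on we multiply $\Psi$ by $\beta$, so that its derivative at $u_\nu$ is the kernel in (2.3).

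If $\nu_n\to\nu$ in $\mathcal M_0$, then $\Psi(u_{\nu_n})=0$ for large $n$. The decaying adjoint solution is unique up to a factor, so the kernel of $\nu_n$ is a positive multiple of $h_{u_{\nu_n}}$. These functions converge in $L^1$. The multipliers converge too, because the mean of $Z$ under $\nu_\beta$ is strictly increasing in $\beta$. Thus $L_{\nu_n}\to L_\nu$ uniformly.

Finally, an element of $\mathcal M\cap\bar{\mathcal M}$ would have $e^{Z_h}\propto e^{-Z_{h'}}$ for two kernels $h,h'$. Then $Z_{h+h'}$ would be constant, contrary to (H3). ∎

## Appendix B: Effect of the perturbation on one transition

Until the last step of Appendix C we take $\varrho=1$. Put
$$T=N^{1/4},\qquad\tau=N^{1/2},\qquad I=[0,\tau),\qquad I^\circ=[T,\tau-T],\qquad W=[-\tau,2\tau].$$

An *episode* is a connected component of the open $T$-neighborhood of $\{t:|u_N(t)|>\eta\}$. Its *onset* is its left end plus $T$. Outside episodes, $U_\pm$ are forward invariant. We classify episodes as follows.

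- A bounded episode is *neutral* if every solution that starts it in $U_\pm$ ends it in the same set.
- A bounded episode is *up* if, for every forcing within $N^{-3}$ of $u_N$, every solution that starts it in $U_-\cup U_+$ ends it in $U_+$. *Down* episodes are defined symmetrically.
- All other episodes are *ambiguous*.

Let $A$, $\bar A$ and $F$ be the events that $I$ contains the onset of an up, a down and an ambiguous episode, respectively. A prime denotes the same event for the perturbed run. Put
$$p=P(A),\qquad k_N=p/\tau .$$

A sequence of configurations *follows* $\nu$ at times $t_N\in[0,\tau]$ if (A.1) holds with $\xi_N=\nu_N$ and $\mathcal T_N=W$. In that case $\hat u=(u_N1_W)(t_N+\cdot)$ tends uniformly to $u_\nu$.

**Lemma B1.** *Let a sequence of configurations follow $\nu\in\mathcal M$. For large $N$, exactly one episode meets $[0,\tau]$, and its onset is $t_N+O(1)$.*

*(a) This episode is not down. It is up if $\Psi(\hat u)\ge N^{-2}$, and neutral if $\Psi(\hat u)\le-N^{-2}$.*

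*(b) If $y_1,\dots,y_m$ are replaced by arbitrary $y_1',\dots,y_m'$, the new configurations also follow $\nu$, and uniformly in the replacement,*
$$N\big[\Psi(\hat u')-\Psi(\hat u)\big]=D+o(1),\qquad D=\sum_{j\le m}\ln\frac{L_\nu(\Phi^{t_N}y_j')}{L_\nu(\Phi^{t_N}y_j)}. \tag{B.1}$$

*Proof.* The first assertion holds because $u_\nu$ vanishes at infinity and $\sup|u_\nu|>2\eta$. Measure time from $t_N$, so that the ends of the episode are $\pm T+O(1)$.

Since $H(\nu)=S$ and $\nu\notin\bar{\mathcal M}$, the solution issued from $+a$ under $u_\nu$ returns to $+a$. As in Lemma A2, solutions that start the episode in $U_+$ therefore end it there. This also holds for forcings within $N^{-3}$ of $u_N$.

Now let $\|w-\hat u\|_\infty\le N^{-3}$, and take a solution forced by $w$ that starts the episode in $U_-$. Near time $-T/2$ it is within $Ce^{-cT}$ of $\gamma_w$. Interpolating between the two over one unit of time, we see that it coincides afterward with $\gamma_{\tilde w}$, where $\|\tilde w-w\|_\infty\le Ce^{-cT}$. So $\Psi(\tilde w)=\Psi(\hat u)+O(N^{-3})$. By Lemma A3(b), the outcome is settled by time $O(\ln N)\ll T$. This proves (a).

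For (b), note that $\|\hat u'-\hat u\|_\infty\le2mM/N$. Integrate $D\Psi$ along the segment from $\hat u$ to $\hat u'$, and use Lemma A3(a) and (2.3). ∎

**Lemma B2.** *We have $N^{-1}\ln p\to-S$. Moreover, there are $\delta_N\to0$ such that, outside an event of probability $o(p/\tau)$, every non-neutral episode with onset $t\in I$ satisfies*
$$\sup_{s\in W}\operatorname{dist}(\nu_N^s,\nu_*^{s-t})\le\delta_N\quad\text{for some }\nu_*\in\mathcal M_0\cup\bar{\mathcal M}_0. \tag{B.2}$$

*Proof.* For a sequence with finite budget on $W$, Lemma A2(a) shows that episodes with onset in $I$ have length $O(T)$. Lemmas A1(b) and A2(b) then give $\limsup N^{-1}\ln p\le-S$. They also show, for each fixed $\delta>0$, that (B.2) with $\delta$ in place of $\delta_N$ fails with probability at most $e^{-N(S+c)}$, where $c=c(\delta)>0$. A diagonal choice of $\delta_N$ will finish the proof once we have the lower bound on $p$.

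Take $\nu\in\mathcal M$, and a measure $\nu'$ of finite entropy under which $\ln L_\nu$ has a larger mean than under $\nu$. Draw the states of the units at time $\tau/2$ independently from $\xi=(1-\alpha_N)\nu+\alpha_N\nu'$. Apply Hoeffding's inequality to a finite net of Lipschitz functions and a time grid. It shows that the empirical measure tracks the evolution of $\xi$ on $W$ with an error that tends to zero in probability, uniformly in $\alpha_N$.

Let $\alpha_N\to0$ slowly enough. Then, with probability tending to one, the configuration follows $\nu$ and $\Psi(\hat u)\ge c\alpha_N\ge N^{-2}$. So $A$ holds by Lemma B1. The entropy inequality gives
$$-\ln p\le(1+o(1))\big(NH(\xi)+\ln2\big)=N(S+o(1)).\qquad∎$$

This proves part (i) of the Theorem. Call the exceptional event in Lemma B2 *irregular*, and take $\delta_N\ge1/N$. Choose the reference measure $\nu_*$ as a measurable function of $\nu_N$.

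Let $A^\circ$ be the regular part of $A$ on which the onset lies in $I^\circ$. On this event $\nu_*\in\mathcal M_0$. We define $\pi_N$ as the law of $\nu_*$ given $A^\circ$.

By Lemmas B1 and B2, the expected number of up onsets in $I$ is $p(1+o(1))$. By stationarity, the expected number in $I\setminus I^\circ$ is a fraction $2T/\tau$ of this. Hence $P(A\setminus A^\circ)=o(p)$.

**Lemma B3.**
$$P(F)=o(p),\qquad P(A\cap\bar A')=o(p),\qquad P(A\cap A')=(1-g_N+o(1))\,p .$$

*Proof.* Define $D$ by (B.1), using the onset $t$ and the reference $\nu_*$. Lemma B1 applies uniformly to regular configurations with $\nu_*\in\mathcal M_0$. Indeed, along any subsequence we may assume that $\nu_*$ converges, and then $L_{\nu_*}$ converges uniformly.

We use two further facts. First, (H3) and compactness give
$$\omega(\epsilon):=\sup_{\nu\in\mathcal M_0,\ z\in\mathbb R}\mu^{\otimes m}\{|\ln L-z|\le\epsilon\}\to0\quad\text{as }\epsilon\to0. \tag{B.3}$$

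Second, given $\nu_N$, the first $m$ units are a sample without replacement from $\nu_N$. Let $E$ be an event determined by $\nu_N$, on which (B.2) holds with $\nu_*\in\mathcal M_0$. Then, for continuous $\psi$,
$$\mathbb E\big[\psi(\nu_*;\Phi^ty_1,\dots,\Phi^ty_m)\mid E\big]=\mathbb E\Big[\int\psi(\nu_*;\cdot)\,d\nu_*^{\otimes m}\Bigm|E\Big]+o(1). \tag{B.4}$$

*Ambiguous episodes.* Two translates of $I^\circ$ cover $I$, and the mirror case is identical. So it suffices to bound the regular part $F^\circ$ of $F$ on which $t\in I^\circ$ and $\nu_*\in\mathcal M_0$. In this step take $m=1$, and put
$$q=P(F^\circ\mid y_2,\dots,y_N),\qquad q_A=P(A\mid y_2,\dots,y_N).$$

On $F^\circ$, Lemma B1(a) gives $|\Psi(\hat u)|<N^{-2}$. By (B.1), a new value of $y_1$ can keep the episode ambiguous only if $D=o(1)$. It makes the episode up if $D$ exceeds any fixed positive number. With (B.3), this gives, uniformly on $F^\circ$,
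$$q\le\epsilon_N\to0,\qquad q_A\ge r_{\nu_*}(\Phi^ty_1)-o(1).$$

We have $\nu\{r_\nu<\epsilon\}\le\epsilon\max L_\nu$. So (B.4) provides a fixed $\epsilon>0$ such that $q_A\ge\epsilon$ with conditional probability at least $1/2$ given $F^\circ$, for large $N$. Therefore
$$\tfrac12P(F^\circ)\le\mathbb E\big[q;\ q\le\epsilon_N,\ q_A\ge\epsilon\big]\le\epsilon_N\,P(q_A\ge\epsilon)\le\epsilon_Np/\epsilon=o(p).$$

*Opposite transitions.* On $A^\circ$ the perturbed configuration also follows an element of $\mathcal M$. Its episode is not down, by Lemma B1(a).

*Shared transitions.* Fix $\epsilon>0$. On $A^\circ\cap\{D>\epsilon\}$ we have $\Psi(\hat u)>-N^{-2}$, so (B.1) gives $\Psi(\hat u')\ge N^{-2}$ for large $N$. Thus $A'$ holds.

Let $D'$ be defined like $D$, with the two runs exchanged. On $A^\circ\cap A'^\circ$ the two onsets differ by $O(1)$. After this time shift, the two references have the same limit along subsequences. By the continuity of $L_\nu$, we get $D'=-D+o(1)$.

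Exchanging the runs preserves the probability law. Also, the event $A^\circ\cap\{|D|\le2\epsilon\}$ has probability at most $\omega(2\epsilon)p$, because the new units are independent of the old ones. So the parts of $A^\circ\cap A'^\circ$ with $D>\epsilon$ and with $D<-\epsilon$ have the same probability, up to $O(\omega(2\epsilon)p)$. Letting $\epsilon\to0$ after $N\to\infty$, we obtain
$$P(A\cap A')=2P(A^\circ,\ D>0)+o(p).$$

Given the unperturbed run, the probability of $D>0$ is $r_{\nu_*}(\Phi^ty_1,\dots,\Phi^ty_m)$. Equations (B.4) and (2.5) complete the proof. ∎

## Appendix C: The limit on the time scale of the transitions

Divide time into $n=\lceil K/p\rceil=e^{N(S+o(1))}$ blocks of length $\tau$. Label each block by a pair that records, for each run, whether it contains an up onset, a down onset, or neither ($0$).

By Lemma B3 and the mirror symmetry, the nontrivial labels have the following probabilities, up to $o(p)$:

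| Label | Probability |
|---|---|
| (up, up) and (down, down) | $(1-g_N)p$ each |
| (up, 0), (0, up), (down, 0) and (0, down) | $g_Np$ each |
| (up, down) and (down, up) | $0$ |

With probability tending to one, no block is irregular or contains an ambiguous onset. We show that the labels form independent Poisson processes in the limit.

**Step 1: An upper bound for several blocks.** Let $E_i$ be the event that $\nu_N^t$ is within $C\delta_N$ of $\mathcal M_0\cup\bar{\mathcal M}_0$ for some $t$ in the $i$-th translate of $I^\circ$. Here $C$ is a large constant. Such times in distinct blocks are at least $2T$ apart, and each limit measure has entropy $S$. So Lemma A1(b) gives, for fixed $k$ and uniformly over distinct blocks,
$$P(E_{i_1}\cap\dots\cap E_{i_k})\le e^{-N(kS-o(1))}. \tag{C.1}$$

**Step 2: Discretization.** Partition $Y$ by a cubic grid of side $\exp(-N^{2/3})$. There are $e^{o(N)}$ cells. Orbits that start in the same cell stay within $N^{-4}$ of each other throughout $W$.

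Let $\tilde A$ be the union of the products of cells that meet $A^\circ$. A configuration in $\tilde A$ has forcing within $N^{-3}$ of one with an up episode. Hence its own episode is not neutral, and by Lemma B1 it is not down. Thus
$$A^\circ\subset\tilde A\subset A\cup F.$$
Redefine the labels using $\tilde A$ and its analogue for down episodes. This changes the label of a block with probability $o(p)$. A nontrivial new label implies $E_i$, even after any one unit is replaced.

Call a cell *light* if its measure is less than $e^{-\epsilon N}$. The light cells have total measure at most $e^{-\epsilon N+o(N)}$. Consider the event that a block has a nontrivial label and that one of the $N+m$ units starts the block in a light cell. Replace that unit by an independent copy and use (C.1) with $k=1$. The probability of the event is then at most
$$(N+m)\,e^{-\epsilon N+o(N)}e^{-N(S-o(1))}=o(p).$$
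This remains true if $\epsilon=\epsilon_N\to0$ slowly enough. We erase such labels. The resulting labels agree with the original ones in all $n$ blocks, with probability tending to one.

**Step 3: Independence for most tuples of blocks.** Put $\alpha=\kappa S/8$. By averaging over translations, we can place the grid so that the $e^{-\alpha N}$-neighborhood of its walls has measure at most $e^{-\alpha N+o(N)}$. Indicators of cells can then be approximated to this accuracy in $L^1(\mu)$ by $e^{\alpha N}$-Lipschitz functions.

For a cell $Q$, put $v=1_Q-\mu(Q)$. By (H2), the autocorrelation of $v$ is at most $e^{-\alpha N+o(N)}$ at lags exceeding $e^{SN/2}$. Only an exponentially small fraction of the pairs of blocks have a smaller lag. Hence, for some $c>0$ and every function $\chi$ with $|\chi|\le1$,
$$\frac1n\sum_{i}\Big|\int\chi\,(v\circ\Phi^{i\tau})\,d\mu\Big|\le\max_{\pm}\Big\|\frac1n\sum_i\pm\,v\circ\Phi^{i\tau}\Big\|_2\le e^{-cN}.$$

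Take $\chi$ to be a product of indicators of cells, and use induction on $k$. For any cells $Q_1,\dots,Q_k$, the average over $(i_1,\dots,i_k)$ of
$$\Big|\mu\Big(\bigcap_j\Phi^{-i_j\tau}Q_j\Big)-\prod_j\mu(Q_j)\Big|$$
is at most $ke^{-cN}$. By Markov's inequality, outside a fraction $e^{-cN/3}$ of the tuples, this error is at most $e^{-cN/2}$ for all choices of cells at once.

For cells that are not light, the relative error is then at most $e^{-cN/2+k\epsilon_NN}\le N^{-2}$. The $N+m$ units are independent. So, for these tuples, the joint probability of any $k$ nontrivial labels is $1+o(1)$ times the product of their probabilities.

By (C.1), the exceptional tuples of distinct blocks contribute at most
$$n^ke^{-cN/3}e^{-N(kS-o(1))}\to0$$
to any factorial moment. All joint factorial moments therefore converge to those of independent Poisson processes. In the time $s=k_Nt$, their rates are $1-g$ for the two shared labels and $g$ for the four unshared ones.

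**Step 4: The slow trajectories.** By Hoeffding's inequality, with probability tending to one, both forcings are at most $N^{-1/4}$ within distance $3T$ of time $0$ and of any finite set of prescribed times. At those times, each slow trajectory is within $o(1)$ of a sink. That sink is $+a$ if the last preceding non-neutral episode of the run was up, and $-a$ otherwise.

The Poisson processes of Step 3 thus produce the chain in part (ii). The argument allows the prescribed times $s$ to depend on $N$ and converge. This gives the uniformity in part (iii).

**Step 5: General perturbations.** We use the argument of Eagleson (1976). Let $X_N$ be a bounded continuous function of the two slow trajectories at finitely many times $s/k_N$. Let $\Theta^t$ advance all $N+m$ initial fast states by a fixed time $t$.

This amounts to restarting the slow trajectories from $-a$ at time $t$ and delaying the observations by $t$. By Step 4, $X_N\circ\Theta^t-X_N\to0$ in probability under the product measure. Invariance of that measure gives, for every fixed $t_0>0$,
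$$\mathbb E[\varrho X_N]=\mathbb E\Big[X_N\,\frac1{t_0}\int_0^{t_0}\varrho\circ\Theta^t\,dt\Big]+o(1).$$

The product flow on $Y^{2m}$ is mixing, hence ergodic. So the time average of $\varrho$ tends to $1$ in $L^1$ as $t_0\to\infty$, and it does not depend on $N$. Therefore $\mathbb E[\varrho X_N]-\mathbb E[X_N]\to0$. This completes the proof of the Theorem. ∎
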